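# The bandwidth in the method of similar operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baskakov, Krishtal and Uskova showed that a bounded perturbation $A-B$ of the generator of an isometric group is similar to $A-C$, where $C$ has Beurling spectrum in $[-b,b]$, whenever $b>27.28\|B\|$. For self-adjoint $A$ without discrete spectrum we prove that $b>\min\{g,2\|B\|\}$ suffices, where $g$ is the supremum of the lengths of the bounded spectral gaps. Both constants are optimal. In particular, if the spectrum has no gaps, the bandwidth can be made arbitrarily small however large $B$ is. The same holds for first order differential operators with Hilbert space coefficients, within the class of multiplication operators. In Banach spaces we replace $\|B\|$ by a smaller quantity and $27.28$ by $11.6$. We also prove the conjecture stated in their paper.

## 1. Known and new results

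Let $A$ generate an isometric group $\mathcal T(t)=e^{itA}$ on a complex Banach space $\mathcal X$. As in [BKU], strong continuity may be replaced by a non-degenerate $L_1(\mathbb R)$-module structure. For bounded operators with strongly continuous orbits put
$$\alpha_tX=\mathcal T(t)X\mathcal T(-t),\qquad \alpha(f)X=\int f(t)\,\alpha_{-t}X\,dt,\qquad \hat f(\lambda)=\int f(t)e^{-i\lambda t}dt .$$
Operator integrals are taken strongly. The Beurling spectrum $\Lambda(X)$ is the set of common zeros of the functions $\hat f$ with $f\in L_1$ and $\alpha(f)X=0$. The *bandwidth* of $X$ is
$$\operatorname{bw}_A(X)=\sup\{|\lambda|:\lambda\in\Lambda(X)\},\qquad \operatorname{bw}_A(0)=0 .$$
Operators $L_1,L_2$ are *similar* if $UD(L_2)=D(L_1)$ and $L_1U=UL_2$ for some bounded invertible $U$.

### Previous results

The main theorem of [BKU] (Theorem 5.4 and Corollary 5.6, building on [B]) says that $A-B$ is similar to $A-C$ with $C$ of finite bandwidth. Its proof gives $\operatorname{bw}_A(C)\le b$ for
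$$b>27.28\,\|B\|;\tag{1}$$
see [BKU, Remark 6.4]. For $A=-i\,d/dt$, this replaces a bounded potential $v$ by an entire one of exponential type at most $b$, for any $b>27.28\|v\|_\infty$ [BKU, Theorem 6.3]. I know of no later improvement of (1).

By [BKU, Theorem 5.15], $A-B$ is similar to $A$ when $B$ is hypercausal, that is, $\Lambda(B)\subset[a,\infty)$ with $a>0$. The remark after that theorem conjectures the same conclusion for every $A$-admissible module on which the transform $J$ vanishes.

Two Hilbert space results are related.

- Motovilov and Shkalikov [MS] treat self-adjoint $A$ whose spectrum lies in segments separated by gaps of length at least $d>2\|B\|$. They show that $A-B$ is block diagonal in an equivalent inner product. This gives no reduction inside a segment, and no information if $\sigma(A)$ is connected.
- Haase [H] showed that every group generator on a Hilbert space is similar to a bounded perturbation of a skew-adjoint operator.

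### New results

For self-adjoint $A$, let $g(A)\in[0,\infty]$ be the supremum of the lengths of the bounded components of $\mathbb R\setminus\sigma(A)$. We call these components *gaps*, and put $g(A)=0$ if there are none.

**Theorem 1.** *Let $A$ be self-adjoint on a separable Hilbert space, with $\sigma(A)=\sigma_{\rm ess}(A)$, and let $B$ be bounded. For every*
$$b>\min\{g(A),\,2\|B\|\}$$
*there is a bounded $C$ with $\operatorname{bw}_A(C)\le b$ such that $A-B$ is similar to $A-C$.*

Thus every $b>0$ works if $\sigma(A)$ is the line, a half-line or a non-degenerate segment. Neither entry of the minimum can be multiplied by a constant less than $1$. The value $b=0$ is impossible in general, even when $\sigma(A)=\mathbb R$ (Section 6).

**Theorem 2.** *Let $\mathfrak h$ be a separable Hilbert space, let $v:\mathbb R\to\operatorname{End}\mathfrak h$ be bounded and strongly measurable, and let $\varepsilon>0$. There are a bounded Lipschitz function $u$ with bounded inverse, and an entire function $v_0$ of exponential type at most $\varepsilon$, such that*
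$$\Big(-i\frac d{dt}-v\Big)u=u\Big(-i\frac d{dt}-v_0\Big),\qquad \sup_{t\in\mathbb R}\|v_0(t)\|\le\|v\|_\infty+\varepsilon .$$
*In particular the two operators are similar in every $L_p(\mathbb R,\mathfrak h)$, $1\le p\le\infty$.*

Now return to Banach spaces. By a *harmonious algebra* we mean an $A$-harmonious space $\mathcal M$ of bounded operators, as in [BKU, §5], that is a Banach algebra with a submultiplicative norm. The basic example is $\mathcal M=\operatorname{End}\mathcal X$ when $\mathcal T$ is strongly continuous.

For $B\in\mathcal M$, let $\mathcal W_1,\mathcal W_2,\dots$ be the smallest sets such that
$$B\in\mathcal W_1,\qquad \mathcal W_m\mathcal W_n\subset\mathcal W_{m+n},\qquad \alpha(f)\mathcal W_n\subset\mathcal W_n\quad(\|f\|_1\le1).$$
Define the *return radius*
$$\varrho(B)=\sup_f\ \limsup_{n\to\infty}\ \sup_{W\in\mathcal W_n}\|\alpha(f)W\|_{\mathcal M}^{1/n},$$
where $f\in L_1$ and $\hat f$ has compact support. Clearly $\varrho(B)\le\|B\|_{\mathcal M}$.

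**Theorem 3.** *Let $\mathcal M$ be a harmonious algebra, $B\in\mathcal M$, and $b>11.6\,\varrho(B)$. Then $A-B$ is similar to $A-C$ with $C\in\mathcal M$ and $\operatorname{bw}_A(C)\le b$. The similarity $U$ satisfies $U^{\pm1}-I\in\mathcal M$.*

The return radius can be far smaller than the norm. If $B=B_++B_-$ with $\alpha_tB_\pm=e^{\pm it}B_\pm$, only words with nearly equal numbers of the two letters contribute, so $\varrho(B)\le2(\|B_+\|\|B_-\|)^{1/2}$. If $B$ is hypercausal, then $\varrho(B)=0$. Applied in the algebra of operators with spectrum in $[a,\infty)$, Theorem 3 therefore also recovers the hypercausal theorem.

The constant $11.6$ cannot be replaced by a number less than $\pi$ (Section 6). I do not determine the optimal Banach space constant.

**Theorem 4** (the conjecture of [BKU]). *Let $\mathcal M$ be an $A$-admissible module on which $J=0$. Then $A-B$ is similar to $A$ for every $B\in\mathcal M$.*

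The terms in Theorem 4 are recalled in Section 5.

The proof of Theorem 1 has three stages. We first change the inner product so that the real and imaginary parts of $A-B$ almost commute. We then remove the high frequencies by a contraction argument that treats the large imaginary part as part of the unperturbed operator. Finally we rearrange spectral subspaces to recover $A$.

## 2. An almost normal form in Hilbert space

In this section $A$ is any self-adjoint operator and $\mathcal N$ is a von Neumann algebra invariant under all $\alpha_t$. Fix $B\in\mathcal N$, and put $L=A-B$ and $r=\|B\|$.

Let $\mathcal D$ be the set of $Y\in\mathcal N$ that preserve $D(A)$ and have bounded commutator $[A,Y]$. Equivalently, $\|\alpha_tY-Y\|=O(|t|)$ [BR, Proposition 3.2.55]. The commutator then belongs to $\mathcal N$. The set $\mathcal D$ is a $*$-algebra closed under holomorphic functional calculus. Call two operators *$\mathcal D$-similar* if they are similar by an invertible element of $\mathcal D$. Such similarities preserve the class $A+\mathcal N$.

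For any $L'\in A+\mathcal N$, the Dyson series gives $e^{itL'}=w(t)e^{itA}$ with $w(t)\in\mathcal N$ and $w(t)=I+O(t)$. Hence the maps
$$Y\mapsto e^{itL'}Ye^{-itL'},\qquad Y\mapsto (e^{itL'})^*Ye^{itL'}$$
preserve $\mathcal N$. If either of them moves $Y$ by $O(|t|)$ as $t\to0$, then $Y\in\mathcal D$.

On the positive invertible elements of $\mathcal N$ we use the complete metric of Thompson [T] and the weighted geometric means:
$$\mathsf d(P,Q)=\|\log(P^{-1/2}QP^{-1/2})\|,\qquad P\#_\theta Q=P^{1/2}(P^{-1/2}QP^{-1/2})^\theta P^{1/2}.$$
Write $\#=\#_{1/2}$. The means are monotone in both variables and satisfy
$$X^*(P\#_\theta Q)X\le (X^*PX)\#_\theta(X^*QX),\tag{2}$$
with equality for invertible $X$ [KA]. Also, $R=P\#Q$ satisfies $RQ^{-1}R=P$. Monotonicity and homogeneity give
$$\mathsf d(P\#_\theta Q,P'\#_\theta Q')\le(1-\theta)\,\mathsf d(P,P')+\theta\,\mathsf d(Q,Q').\tag{3}$$

Nonlinear averaging of inner products also underlies the Aluthge iteration [APS] and the barycentre method for cocycles [BN].

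**Lemma 5.** *There are positive invertible $G_n\in\mathcal D$ such that:*

1. *$\|G_n^{1/2}XG_n^{-1/2}\|\le\|X\|$ for every bounded $X$ commuting with $T=e^{iL}$;*
2. *the operators $T_n=G_n^{1/2}TG_n^{-1/2}$ satisfy $\|T_n^*T_n-T_nT_n^*\|\to0$.*

*Proof.* The map $\tau G=T^*GT$ is an isometry for $\mathsf d$. Since $\|e^{itL}\|\le e^{r|t|}$, we have $\mathsf d(I,\tau^kI)\le2r|k|$ for $k\in\mathbb Z$. For $0<\epsilon<1$ put
$$\Psi(G)=(\tau G\,\#\,\tau^{-1}G)\,\#_\epsilon\, I=(\tau G\,\#\,\tau^{-1}G)^{1-\epsilon}.$$
By (3), $\Psi$ is a contraction with constant $1-\epsilon$. Let $G=\lim_m\Psi^m(I)$ be its fixed point.

Let $X$ commute with $T$. The inequality $X^*PX\le\|X\|^2P$ holds for $P=I$. It is preserved by $\tau^{\pm1}$, by means (by (2) and monotonicity), and by limits. So it holds for $G$, which gives assertion 1. Taking $X=e^{\pm itL}$ yields
$$e^{-2r|t|}G\le(e^{itL})^*Ge^{itL}\le e^{2r|t|}G,$$
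so $G\in\mathcal D$.

Put $u_m(k)=\mathsf d(\Psi^m(I),\tau^kI)$. By (3),
$$u_{m+1}(k)\le 2r\epsilon|k|+\tfrac{1-\epsilon}2\big(u_m(k-1)+u_m(k+1)\big).$$
We claim that $u_m(k)\le2r\sqrt{k^2+1/\epsilon}$. This holds for $m=0$. If it holds for $m$, concavity of the square root gives
$$u_{m+1}(k)\le2r\sqrt{k^2+(1-\epsilon)(1+1/\epsilon)}\le2r\sqrt{k^2+1/\epsilon}.$$
Taking $k=0$, we obtain $\|\log G\|\le2r/\sqrt\epsilon$.

Let $T_\epsilon=G^{1/2}TG^{-1/2}$. The fixed point equation gives
$$R_\epsilon:=(T_\epsilon^*T_\epsilon)\,\#\,(T_\epsilon T_\epsilon^*)^{-1}=G^{-1/2}(\tau G\,\#\,\tau^{-1}G)G^{-1/2}=G^{\epsilon/(1-\epsilon)} .$$
Thus $R_\epsilon\to I$ in norm as $\epsilon\to0$. Since $R_\epsilon T_\epsilon T_\epsilon^*R_\epsilon=T_\epsilon^*T_\epsilon$ and $\|T_\epsilon\|\le e^r$, assertion 2 follows. ∎

**Lemma 6.** *The operator $L$ is $\mathcal D$-similar to operators*
$$L_n=H_n+iK_n+F_n,$$
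*where $H_n\in A+\mathcal N$ and $K_n\in\mathcal D$ are self-adjoint, $F_n\in\mathcal N$, and*
$$\limsup\|K_n\|\le r,\qquad\|[H_n,K_n]\|\to0,\qquad\|F_n\|\to0 .$$
*Moreover $\|(L_n-z)^{-1}\|\le c\|(L-z)^{-1}\|$ for $z\notin\sigma(L)$, with $c$ independent of $n$ and $z$.*

*Proof.* We suppress the index $n$. Write $X\approx Y$ if $\|X-Y\|\to0$ as $n\to\infty$, uniformly for $|t|\le1$ when $t$ is present. Put
$$L'=G_n^{1/2}LG_n^{-1/2},\qquad S(t)=e^{itL'},\qquad K^0=-\tfrac12\log\big(S(1)^*S(1)\big).$$
By Lemma 5, $\|S(t)\|\le e^{r|t|}$, so $\|K^0\|\le r$. By the same lemma, the resolvent norms of $L'$ do not exceed those of $L$.

Consider the $C^*$-algebra of bounded operator sequences modulo norm-null sequences. There the class of $(S_n(1))$ is normal. It commutes with the class of $(S_n(t_n))$ for every choice of $|t_n|\le1$. By Fuglede's theorem, so does the class of $(K_n^0)$. Therefore
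$$[S(t),K^0]\approx0.\tag{4}$$

Put $K^1=\int_0^1S(t)K^0S(-t)\,dt$. Then $K^1\approx K^0$. Conjugation by $S(s)$ shifts the interval of integration by $s$. Hence $K^1\in\mathcal D$ and
$$i[L',K^1]=S(1)K^0S(-1)-K^0\approx0.\tag{5}$$

Let $\tilde L=L'-iK^1$ and $\tilde S(t)=e^{it\tilde L}$. The function $Q(t)=S(-t)\tilde S(t)$ solves $Q'=S(-t)K^1S(t)\,Q$ with $Q(0)=I$. The coefficient is $\approx K^0$, so Gronwall's inequality gives
$$\tilde S(t)\approx S(t)e^{tK^0}.\tag{6}$$
In particular $\tilde S(1)^*\tilde S(1)\approx I$.

Put $P=\int_0^1\tilde S(t)^*\tilde S(t)\,dt$. Both $P$ and $P^{-1}$ are bounded uniformly in $n$. By (4) and (6), $[P,K^0]\approx0$, and hence $[P^{1/2},K^0]\approx0$. Shifting the interval of integration again shows that $P\in\mathcal D$ and
$$i(P\tilde L-\tilde L^*P)=\tilde S(1)^*\tilde S(1)-I\approx0 .$$
So $\hat L=P^{1/2}\tilde LP^{-1/2}\in A+\mathcal N$ has imaginary part $\approx0$.

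Finally let $K^2=P^{1/2}K^1P^{-1/2}\in\mathcal D$. Then $K^2\approx K^0$, and $[\hat L,K^2]\approx0$ by (5). Define
$$L_n=P^{1/2}L'P^{-1/2}=\hat L+iK^2,\qquad H_n=\operatorname{Re}\hat L,\qquad K_n=\operatorname{Re}K^2 .$$
The remainder $F_n$ tends to $0$. We have $[H_n,K^2]\approx0$, and taking adjoints gives $[H_n,K_n]\approx0$. The resolvent bound follows from the bounds on $P^{\pm1}$. ∎

We have no uniform bound on $H_n-A$. It is therefore important that the constants in the next lemma do not depend on $H$.

**Lemma 7.** *For $M,h>0$ there are $\eta_0,c>0$ with the following property. Let $H\in A+\mathcal N$ and $K\in\mathcal D$ be self-adjoint, let $F\in\mathcal N$, and suppose*
$$\|K\|\le M,\qquad\|[H,K]\|+\|F\|\le\eta\le\eta_0 .$$
*Then $H+iK+F$ is $\mathcal D$-similar to $H+Z$, where $Z\in\mathcal N$, $\operatorname{bw}_H(Z)\le h$ and $\|Z-iK\|\le c\eta$.*

*Proof.* In this proof $\alpha_t$ is conjugation by $e^{itH}$, $\delta=[H,\cdot\,]$, and all constants depend only on $M$ and $h$.

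Choose a real even Schwartz function $\varphi$ with $\hat\varphi=1$ near $0$ and $\operatorname{supp}\hat\varphi\subset[-h,h]$. Put
$$\psi(t)=i\Big(1_{t>0}-\int_{-\infty}^t\varphi\Big),\qquad J=\alpha(\varphi).$$
Then $\psi$ decreases rapidly and $\lambda\hat\psi=1-\hat\varphi$. Hence $\delta\alpha(\psi)X=X-JX$, and $K-JK=\alpha(\psi)\delta K=O(\eta)$. Replacing $K$ by $JK$ and absorbing the difference in $F$, we may assume $\operatorname{bw}_H(K)\le h$. This changes $M$ and $\eta$ only by constant factors.

The operator $NY=i[K,Y]$ generates an isometric group on $\mathcal N$. Hence $\|(\lambda+N)^{-1}\|\le1/|\lambda|$ for real $\lambda\ne0$. Define a function $q$, with values in the bounded operators on $\mathcal N$, by
$$\hat q(\lambda)=\hat\psi(\lambda)\,N(\lambda+N)^{-1},$$
with $\hat q=0$ near $0$. This function and its first three derivatives are $O((1+\lambda^2)^{-1})$. So $q$ is continuous and $\|q(t)\|=O((1+|t|)^{-3})$.

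Put $k=\psi-q$. Then $\lambda\hat q=N\hat k$, so $q$ is absolutely continuous and $-iq'=Nk$. Define
$$\Gamma X=\int\alpha_{-t}\big(k(t)X\big)\,dt=\alpha(\psi)X-\int\alpha_{-t}\big(q(t)X\big)\,dt .$$
Applying $\alpha_s$ to the last integral replaces $q(t)$ by $q(t+s)$. Hence $\Gamma X\in\mathcal D$ and
$$\delta\Gamma X=X-JX-\int\alpha_{-t}\big(Nk(t)X\big)\,dt.$$
That is,
$$(\delta+N)\Gamma X=X-JX+RX,\qquad RX=\int(N\alpha_{-t}-\alpha_{-t}N)\big(k(t)X\big)\,dt.\tag{7}$$
Since $\|N\alpha_{-t}-\alpha_{-t}N\|\le2\|K-\alpha_{-t}K\|\le2|t|\eta$, we have $\|R\|=O(\eta)$. Also $\|\Gamma\|$ and $\|J\|$ are $O(1)$.

For small $\eta$, the map
$$X\mapsto F-RX-F\,\Gamma X+(\Gamma X)(JX)$$
is therefore a contraction of the ball $\|X\|\le2\eta$ into itself. For its fixed point $X$, the operator $I-\Gamma X$ is invertible, and (7) gives
$$(H+iK+F)(I-\Gamma X)=(I-\Gamma X)(H+iK+JX).$$
Take $Z=iK+JX$. ∎

## 3. Proofs of Theorems 1 and 2

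### Proof of Theorem 2

Take $A=-i\,d/dt$ on $L_2(\mathbb R,\mathfrak h)$. Let $\mathcal N$ be the algebra of multiplications by bounded strongly measurable operator functions. Then $\alpha_t$ is translation, and $\mathcal D$ consists of the bounded Lipschitz functions.

By Lemmas 6 and 7, $A-v$ is $\mathcal D$-similar to $H+Z$, where
$$H=A-a,\qquad a=a^*\in\mathcal N,\qquad \operatorname{bw}_H(Z)\le\varepsilon,\qquad\|Z\|\le\|v\|_\infty+\varepsilon .$$
The solution of $w'=iaw$, $w(0)=I$, is unitary and Lipschitz, and $w^*Hw=A$. So $w^*(H+Z)w=A-v_0$, where $v_0=-w^*Zw$ and $\operatorname{bw}_A(v_0)=\operatorname{bw}_H(Z)\le\varepsilon$.

Thus $v_0$ is a bounded function whose Fourier transform is supported in $[-\varepsilon,\varepsilon]$. By the Paley–Wiener–Schwartz theorem, it agrees almost everywhere with an entire function of type at most $\varepsilon$.

The total similarity $u$ and its inverse lie in $\mathcal D$. The intertwining relation says that $-iu'=vu-uv_0$ strongly almost everywhere. This pointwise identity gives the similarity in every $L_p$. ∎

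### Proof of Theorem 1

Let $\mathcal N$ be the algebra of all bounded operators, and write $E_H$ for the spectral measure of $H$. We use the standard description of bandwidth [Ar]:
$$\operatorname{bw}_H(Z)\le b\iff E_H(I)ZE_H(I')=0\ \text{ for all intervals with }\operatorname{dist}(I,I')>b.\tag{8}$$

Put $r=\|B\|$ and choose $d$ with $\min\{g(A),2r\}<d<b$. Let $\Sigma$ be the set of midpoints of the gaps longer than $d$. If $\Sigma\neq\emptyset$, then $g(A)>d$, so $d>2r$. The letter $\Omega$ will denote a component of $\mathbb R\setminus\Sigma$. Each $\Omega$ meets $\sigma(A)$, and the gaps of $\sigma(A)\cap\Omega$ have length at most $d$.

**Step 1: the large gaps survive.** We claim that for some $\theta>0$ and all large $n$, the operators of Lemma 6 satisfy $\operatorname{dist}(\Sigma,\sigma(H_n))\ge\theta$. If $\Sigma=\emptyset$, take $\theta=1$.

Otherwise $\|(L-z)^{-1}\|\le(d/2-r)^{-1}$ on $\Sigma+i\mathbb R$. So $\|(L_n-z)^{-1}\|\le c_0$ there, with $c_0$ independent of $n$. Put $\theta=1/(4c_0)$, and fix $f\in C_c^\infty(-\theta,\theta)$ with $\|f\|_2=1$.

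Suppose that $\mu\in\Sigma$, $\|x\|=1$ and $\|(H_n-\mu)x\|\le\theta$. For real $y$ put $x_y=f(K_n-y)x$. Then $\int\|x_y\|^2dy=1$, and
$$(L_n-\mu-iy)x_y=f(K_n-y)(H_n-\mu)x+i(K_n-y)x_y+[H_n,f(K_n-y)]x+F_nx_y .$$
Each of the first two terms has $L_2(dy)$-norm at most $\theta$. By Fourier inversion, the third term is $O(\|[H_n,K_n]\|)$, and it vanishes for $y$ outside a fixed bounded interval. The fourth has $L_2(dy)$-norm at most $\|F_n\|$. Hence
$$1\le c_0(2\theta+o(1))=\tfrac12+o(1),$$
uniformly in $\mu$ and $x$. This is impossible for large $n$, which proves the claim.

Fix $0<h<\theta$ with $d+3h\le b$. By Lemma 7, $L$ is similar to $L'=H+Z$, where $H$ is self-adjoint and
$$\beta:=\|H-A\|<\infty,\quad \operatorname{bw}_H(Z)\le h/2,\quad\|\operatorname{Re}Z\|<\theta,\quad\operatorname{dist}(\Sigma,\sigma(H))\ge\theta .$$
By (8), $Z$ commutes with every $E_H(\Omega)$.

**Step 2: comparison of the spectra.** Put $\ell=3\beta+d$. We show that, for each $\Omega$:

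(a) every point of $\sigma(H)\cap\Omega$ is within $\beta$ of $\sigma(A)\cap\Omega$;

(b) every point of $\sigma(A)\cap\Omega$ is within $\ell$ of $\sigma_{\rm ess}(H)\cap\Omega$.

The spectra of $A$ and $H$ are within Hausdorff distance $\beta$, and so are their essential spectra. The endpoints of $\Omega$ are midpoints of gaps, so a point of $\sigma(A)$ nearest to a given point of $\Omega$ lies in $\Omega$. This proves (a).

For (b), suppose first that $\sigma(A)\cap\Omega$ has diameter greater than $2\beta+d$. Its gaps have length at most $d$. So each of its points is within $\beta+d$ of some $\lambda\in\sigma(A)$ with $[\lambda-\beta,\lambda+\beta]\subset\Omega$. Since $\lambda\in\sigma_{\rm ess}(A)$, this segment meets $\sigma_{\rm ess}(H)$, and (b) follows.

Now suppose that the diameter is at most $2\beta+d$. By (a), $\sigma(H)\cap\Omega$ is compact, and it suffices to show that $E_H(\Omega)$ has infinite rank. Consider the boundary of the rectangle $(\Omega\cap(-R,R))+i(-R,R)$. For large $R$ it misses the spectra of $A-sB$ and $H+sZ$ for all $0\le s\le1$.

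Only sides with $\operatorname{Re}z=\mu\in\Sigma$ need checking. For $A-sB$, use $d>2r$. For $H+sZ$, the operator $\operatorname{sign}(H-\mu)(H+sZ-z)$ has bounded imaginary part and real part at least $\theta-\|\operatorname{Re}Z\|>0$, so it is invertible.

The Riesz projections for this contour have constant rank along both paths. At $s=1$ they are similar. Hence $\operatorname{rank}E_H(\Omega)=\operatorname{rank}E_A(\Omega)=\infty$, which proves (b).

**Step 3: rearranging the spectral subspaces.** Choose intervals $I_k=[t_0+kh,t_0+(k+1)h)$, $k\in\mathbb Z$, whose endpoints are not eigenvalues of $A$. Fix $\Omega$ and put
$$\mathcal A_k=\operatorname{ran}E_A(I_k\cap\Omega),\qquad\mathcal H_k=\operatorname{ran}E_H(I_k\cap\Omega),\qquad\mathbb S=\{k:\mathcal A_k\ne0\}.$$
Each non-zero $\mathcal A_k$ is infinite-dimensional, because $\sigma(A)=\sigma_{\rm ess}(A)$. Consecutive elements of $\mathbb S$ differ by at most $d/h+1$.

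Fix an integer $m\ge\ell/h+1$, independent of $\Omega$. By (a), every $k$ with $\mathcal H_k\neq0$ is within $m$ of $\mathbb S$. By (b), every $s\in\mathbb S$ is within $m$ of some $k$ with $\dim\mathcal H_k=\infty$. By (8), both $L'$ and $L'^*$ map $\mathcal H_k$ into $\mathcal H_{k-1}\oplus\mathcal H_k\oplus\mathcal H_{k+1}$.

We use a graded version of the familiar reduction of an operator to block tridiagonal form. Inductively choose finite-dimensional spaces $0=V_0\subset V_1\subset\cdots$ such that:

- $V_n=\bigoplus_k(V_n\cap\mathcal H_k)$, and $\bigcup_nV_n$ is dense in $\operatorname{ran}E_H(\Omega)$;
- $L'V_n+L'^*V_n\subset V_{n+1}$;
- $V_n\cap\mathcal H_k\ne V_{n-1}\cap\mathcal H_k$ whenever $|k|\le n$ and $\dim\mathcal H_k=\infty$.

Each stage requires adding only finitely many vectors. Density is arranged by enumerating bases of the $\mathcal H_k$.

Put $\mathcal H_{k,n}=(V_n\ominus V_{n-1})\cap\mathcal H_k$. These spaces form an orthogonal decomposition of $\operatorname{ran}E_H(\Omega)$. The block of $L'$ between $\mathcal H_{k,n}$ and $\mathcal H_{k',n'}$ vanishes unless
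$$|k-k'|\le1\quad\text{and}\quad|n-n'|\le1.\tag{9}$$

For $j\in\mathbb Z$, let $p(j)$ be the largest element of $\mathbb S$ not exceeding $j$, or $\min\mathbb S$ if there is none. The bound on consecutive elements of $\mathbb S$ gives
$$|p(j)-j|\le\operatorname{dist}(j,\mathbb S)+d/h+1,\qquad|p(j)-p(j')|\le d/h+2\quad\text{if }|j-j'|\le2.\tag{10}$$
Choose $\zeta:\mathbb N\to\{-m,\dots,m\}$ that takes every value infinitely often and satisfies $|\zeta(n+1)-\zeta(n)|\le1$. For $s\in\mathbb S$ define
$$\mathcal B_s=\bigoplus\{\mathcal H_{k,n}:\ p(k+\zeta(n))=s\}.$$
These spaces have three properties.

1. *Each $\mathcal B_s$ is infinite-dimensional.* Choose $k$ with $|k-s|\le m$ and $\dim\mathcal H_k=\infty$. Infinitely many $n\ge|k|$ satisfy $\zeta(n)=s-k$, and $\mathcal H_{k,n}\neq0$ for each of them.
2. *If $0\neq\mathcal H_{k,n}\subset\mathcal B_s$, then $|s-k|\le3m+d/h+1$.* This follows from (10).
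3. *The block of $L'$ between $\mathcal B_s$ and $\mathcal B_{s'}$ vanishes if $|s-s'|>d/h+2$.* This follows from (9) and (10).

By property 1, there is a unitary $W$ of the whole space that maps $\mathcal A_s$ onto $\mathcal B_s$ for all $s$ and all $\Omega$.

Up to bounded operators, $WAW^*$ acts as the scalar $sh$ on $\mathcal B_s$, and $H$ acts as the scalar $kh$ on $\mathcal H_k$. These two step operators are both diagonal with respect to the spaces $\mathcal H_{k,n}$. By property 2, their difference is bounded, uniformly in $\Omega$. Hence $WD(A)=D(H)$ and $W^*L'W=A-C$ with $C$ bounded.

By property 3, $E_A(I)CE_A(I')=0$ whenever $\operatorname{dist}(I,I')>d+3h$. By (8), $\operatorname{bw}_A(C)\le b$. ∎

## 4. Proof of Theorem 3

Norms of operators in this section are those of $\mathcal M$. We use the following facts from [BKU, §2].

The module generator $\delta$ of $\mathcal M$ is closed, and $\delta Y=X$ means that $\alpha_tY-Y=i\int_0^t\alpha_sX\,ds$ for all $t$. In particular, $\delta$ obeys the product rule. Every $Y\in D(\delta)$ preserves $D(A)$, and $AY-YA=\delta Y$ there. If $\mu,\nu\in L_1$ and $\lambda\hat\nu=1-\hat\mu$, then
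$$\delta\alpha(\nu)X=X-\alpha(\mu)X,\qquad Y=\alpha(\mu)Y+\alpha(\nu)\delta Y\quad(Y\in D(\delta)).\tag{11}$$

**Kernels.** Define
$$\hat\mu_b(\lambda)=(1-\lambda^2/b^2)_+,\qquad \hat\nu_b(\lambda)=(1-\hat\mu_b(\lambda))/\lambda .$$
We use the Carlson–Beurling inequality $\|f\|_1^2\le\|\hat f\|_2\|\hat f{}'\|_2$. It follows from Cauchy–Schwarz with the weight $s^2+t^2$, optimization in $s$, and Plancherel's theorem.

For $b=1$, the squared $L_2$-norms of $\hat\mu_1,\hat\mu_1',\hat\nu_1,\hat\nu_1'$ are $16/15,\ 8/3,\ 8/3,\ 8/3$. By scaling,
$$\|\mu_b\|_1\le(128/45)^{1/4}<1.3,\qquad\|\nu_b\|_1\le\sqrt{8/3}\,/b<1.64/b.\tag{12}$$

**The formal solution.** Put $J=\alpha(\mu_b)$ and $\Gamma=\alpha(\nu_b)$. We expand the equation $X=B+B\Gamma X-(\Gamma X)JX$ of [BKU] in powers of $B$:
$$X_1=B,\qquad X_n=B\,\Gamma X_{n-1}-\sum_{k=1}^{n-1}(\Gamma X_k)(JX_{n-k}).$$
Put $U_0=V_0=I$, and for $n\ge1$ put
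$$U_n=\Gamma X_n,\qquad C_n=JX_n,\qquad V_n=-\sum_{k=1}^nU_kV_{n-k}.$$
The formal power series with coefficients $U_n$ and $V_n$ are inverse to each other. By (11) and the product rule,
$$\delta U_n=BU_{n-1}-\sum_{k=0}^{n-1}U_kC_{n-k},\qquad\delta V_n=\sum_{k=0}^{n-1}C_{n-k}V_k-V_{n-1}B.\tag{13}$$

**Convergence at bounded frequencies.** On the linear span of $\mathcal W_n$ define the seminorm
$$|Y|_n=\inf\Big\{\sum|c_i|:\ Y=\sum c_iW_i,\ W_i\in\mathcal W_n\Big\}.$$
Then $|XY|_{m+n}\le|X|_m|Y|_n$ and $|\alpha(f)Y|_n\le\|f\|_1|Y|_n$.

Put $z=b/11.6$, $\gamma=1.64/b$, and $w=\gamma z<17/120$. By (12), the numbers $y_n=\gamma z^n|X_n|_n$ satisfy
$$y_1\le w,\qquad y_n\le wy_{n-1}+1.3\sum_{k=1}^{n-1}y_ky_{n-k}.$$
Their partial sums therefore obey $s_n\le w+ws_{n-1}+1.3s_{n-1}^2$. Since $\frac{17}{120}\cdot\frac43+\frac{1.3}9=\frac13$, induction gives $\sum y_n\le1/3$. Consequently
$$\sum_{n\ge1}z^n|U_n|_n\le\tfrac13,\qquad\sum_{n\ge1}z^n|V_n|_n\le\tfrac12 .$$

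By hypothesis $\varrho(B)<z$. So if $\hat f$ has compact support, there is a constant $c_f$ such that $\|\alpha(f)Y\|\le c_fz^n|Y|_n$ for all $n$ and all $Y$ in the span of $\mathcal W_n$. It follows that, for every $R>0$,
$$\sum_{n\ge1}\|C_n\|<\infty,\qquad\sum_{n\ge1}\|\alpha(\mu_R)U_n\|<\infty,\qquad\sum_{n\ge1}\|\alpha(\mu_R)V_n\|<\infty .$$

**Convergence at high frequencies.** Let $\beta=\|B\|+\sum\|C_n\|$, and choose $R$ with $1.64\beta/R\le1/2$. By (11), (12) and (13),
$$\sum_{n=1}^m\|U_n\|\le\sum_{n=1}^\infty\|\alpha(\mu_R)U_n\|+\frac12\Big(1+\sum_{n=1}^m\|U_n\|\Big).$$
So $\sum_{n\ge1}\|U_n\|<\infty$. The same argument applies to $V_n$. By (13), the series of the $\delta U_n$ and of the $\delta V_n$ also converge absolutely.

Put $U=\sum U_n$, $V=\sum V_n$ and $C=\sum C_n$. Then $UV=VU=I$ and $\operatorname{bw}_A(C)\le b$. Since $\delta$ is closed, $U-I$ and $V-I$ lie in $D(\delta)$, and $\delta(U-I)=BU-UC$. Thus $UD(A)=D(A)$ and $(A-B)U=U(A-C)$. ∎

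## 5. Proof of Theorem 4

In the conjecture, $J=\alpha(\varphi)$ and $\Gamma=\alpha(\psi)$. Here $\hat\varphi$ is the trapezoid function equal to $1$ on $[-a,a]$ and to $0$ outside $[-2a,2a]$, and $\lambda\hat\psi=1-\hat\varphi$.

An $A$-admissible module $\mathcal M$ need not be an algebra. We use only the following properties from [BKU]:

- its elements are bounded operators with strongly continuous orbits;
- it is invariant under all $\alpha_t$ and $\alpha(f)$;
- $X\Gamma Y$ and $(\Gamma X)Y$ belong to $\mathcal M$ for $X,Y\in\mathcal M$;
- $\Gamma X$ preserves $D(A)$, and $[A,\Gamma X]=\delta\Gamma X=X-JX$, which here equals $X$.

We work in the Banach algebra $\mathcal E$ of all bounded operators with strongly continuous orbits, with the operator norm.

**Products have no small frequencies.** We first show that
$$J(X_1\cdots X_n)=0\qquad(X_1,\dots,X_n\in\mathcal M).\tag{14}$$
For $f\in C_c^\infty$ and $X\in\mathcal M$, we have $\alpha(f)X=\Gamma\alpha(-if')X$, because $JX=0$. Hence $X_1(\alpha(f)X_2)\cdots(\alpha(f)X_n)$ belongs to $\mathcal M$ and is annihilated by $J$. Let $f$ run through a sequence of mollifiers. The products converge boundedly and strongly to $X_1\cdots X_n$, and dominated convergence gives (14).

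Next, let $f\in L_1$ have $\hat f$ supported in an interval of length $a$. We claim that
$$\alpha(f)\big(Z\,\alpha(f)Y\big)=0\qquad(Y,Z\in\mathcal E,\ JZ=0).\tag{15}$$
By Fubini's theorem, the left side equals $\int(\alpha(g_u)Z)\,\alpha_{-u}Y\,du$, where $g_u(t)=f(t)f(u-t)$. The transform $\hat g_u$ is supported in $[-a,a]$. So $g_u=g_u*\varphi$, and $\alpha(g_u)Z=0$. This proves (15).

**Quasinilpotence.** Define $\mathcal KY=\Gamma(BY)$ on $\mathcal E$. We show that $\mathcal K$ has spectral radius $0$.

Fix $R>0$. The Fourier transform of $\psi-\nu_R$ has compact support. A smooth partition of unity therefore gives
$$\psi=f_0+f_1+\dots+f_m,\qquad f_0=\nu_R,$$
where each $\hat f_j$ with $j\ge1$ is supported in an interval of length $a$. Accordingly $\mathcal K=\sum_j\mathcal K_j$, with $\mathcal K_jY=\alpha(f_j)(BY)$.

Let $j\ge1$ and $l\ge0$. Expanding the intermediate integrals expresses $\mathcal K_j\mathcal K_{i_1}\cdots\mathcal K_{i_l}\mathcal K_jY$ as an integral, with integrable scalar weight, of the operators
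$$\alpha(f_j)\Big(B(\alpha_{s_1}B)\cdots(\alpha_{s_l}B)\cdot\alpha(f_j)\alpha_{s_l}(BY)\Big),$$
where $s_0=0$. Each of these vanishes by (14) and (15).

So in the expansion of $\mathcal K^n$, a non-zero word contains each of $\mathcal K_1,\dots,\mathcal K_m$ at most once. With $M=\sum_{j\ge1}\|\mathcal K_j\|$, we get for $n\ge m$
$$\|\mathcal K^n\|\le\sum_{l=0}^m\binom nlM^l\,\big(1.64\|B\|/R\big)^{n-l}.$$
The spectral radius of $\mathcal K$ is thus at most $1.64\|B\|/R$. Since $R$ is arbitrary, it is $0$. Reversing all products gives the same conclusion for $Y\mapsto\Gamma(YB)$.

**The similarity.** Put $U_0=V_0=I$ and
$$U_n=\Gamma(BU_{n-1}),\qquad V_n=-\Gamma(V_{n-1}B).$$
These are the Friedrichs series used in the hypercausal case in [BKU]. For $n\ge1$, both terms lie in $\Gamma\mathcal M$, and $\delta U_n=BU_{n-1}$, $\delta V_n=-V_{n-1}B$.

By quasinilpotence, $U=\sum U_n$ and $V=\sum V_n$ converge absolutely. Since $A$ is closed, both preserve $D(A)$, and $(A-B)U=UA$ there.

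For $n\ge1$, the operator $Z_n=\sum_{k=0}^nV_kU_{n-k}$ belongs to $\mathcal M$. By the product rule, the derivative of $\alpha_tZ_n$ telescopes to zero. Hence $Z_n=JZ_n=0$. So the formal series with coefficients $V_n$ is a left inverse of the one with coefficients $U_n$. Since $U_0=I$, it is a two-sided inverse. Absolute convergence now gives $VU=UV=I$. ∎

## 6. Sharpness

**The constants in Theorem 1.** Fix $r>0$. Let $A$ act on $\ell_2(\mathbb N)$ with eigenvalues $\pm r$, both of infinite multiplicity. Let $S$ be the unilateral shift, and put $B=A-\epsilon S$. Then $g(A)=2r$ and $\|B\|\le r+\epsilon$.

If $\operatorname{bw}_A(C)<2r$, then by (8) the operator $A-C$ commutes with a non-trivial projection. But the commutant of $A-B=\epsilon S$ is $H^\infty$, which has no non-trivial idempotents. So similarity forces
$$\operatorname{bw}_A(C)\ge g(A)\ge2\|B\|-2\epsilon .$$

**Bandwidth zero is impossible in Theorems 1 and 2.** On $L_2(\mathbb R)$, the operator $-i\,d/dt-i\operatorname{sign}t$ has a one-dimensional kernel, spanned by $e^{-|t|}$. If $\operatorname{bw}_A(C)=0$, then $C$ commutes with translations. In that case $A-C$ is a Fourier multiplier, and its kernel is either zero or infinite-dimensional.

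**The Banach space constant is at least $\pi$.** This example uses the extremal function of Bohr's inequality. Let $\mathcal X$ be the space of continuous functions with $x(t+\pi)=-x(t)$, with the supremum norm, and let $A=-i\,d/dt$.

Smoothing a triangular wave gives an even $C^1$ function $x_0\in\mathcal X$ with $x_0(0)=1$ and $\|x_0'\|\le2/\pi+\epsilon$. Put
$$Bx=x(0)\,Ax_0,\qquad x_1(t)=i\int_0^tx_0(s)\,ds .$$
Then $\|B\|\le2/\pi+\epsilon$. Also $x_1\in\mathcal X$, because $\int_0^\pi x_0=0$. We have
$$(A-B)x_0=0,\qquad (A-B)x_1=x_0 .$$

The group $\alpha_t$ has period $\pi$, so $\Lambda(C)\subset2\mathbb Z$ for every bounded $C$. If $\operatorname{bw}_A(C)<2$, then $C$ commutes with translations. So $A-C$ is a Fourier multiplier and has no Jordan chain of length two. Similarity therefore forces
$$\operatorname{bw}_A(C)\ge2\ge\frac{2}{2/\pi+\epsilon}\,\|B\|.$$
Since $\varrho(B)\le\|B\|$, the optimal constant in Theorem 3 lies in $[\pi,11.6]$.
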